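\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\pa}{\partial}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title{Ricci flow of non-collapsed three manifolds\\ by isoperimetric comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
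\maketitle

\begin{abstract}
Simon proved that a closed three manifold with volume bounded below, diameter bounded above and almost non-negative Ricci curvature has a Ricci flow for a definite time, with curvature at most $K/t$. He used this to flow Gromov--Hausdorff limits of such manifolds and to classify them. We give a short new proof. A barrier argument, based on the Gauss--Bonnet theorem, shows that the isoperimetric profile becomes almost Euclidean at scales below $\sqrt t$, and the curvature bound follows directly. No blow-up limit is taken, and no ancient solution, Harnack inequality or Cheeger--Colding theory is needed.
\end{abstract}

\section{Introduction and statement of results}

Closed three manifolds of non-negative Ricci curvature were classified by Hamilton.

\begin{thma}[{\cite[Theorem 1.2]{Ha86}}]
A closed three manifold with $\Ric\ge0$ is diffeomorphic to a quotient of $S^3$, $S^2\times\R$ or $\R^3$ by a group of isometries of the standard metric which acts freely and properly discontinuously.
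\end{thma}

Simon \cite{Si09} showed that the conclusion survives a small amount of negative Ricci curvature, provided the manifold is not collapsed. The heart of his proof is a bound $|\Rm|\le K/t$ for the Ricci flow on a uniform time interval. This bound was later extended to arbitrary lower Ricci bounds \cite{Si12}, localised \cite{Ho,ST}, and adapted to other curvature conditions \cite{BCW}. All the proofs we know argue by contradiction: one rescales at points of large curvature, passes to an ancient solution, and appeals to a form of the following result.

\begin{thmb}[{Perelman \cite[11.4]{Pe}}]
A complete non-flat ancient Ricci flow with bounded non-negative curvature operator has asymptotic volume ratio zero.
\end{thmb}

Most of the difficulty lies in Theorem B. Perelman's proof uses Hamilton's Harnack inequality, dimension reduction, the classification of ancient solutions on surfaces, and the strong maximum principle on an asymptotic cone. Simon proves the three dimensional case by a different route, through Hamilton's theory of solitons and necks. He also needs the Hamilton--Ivey estimate to reach the hypotheses of Theorem B, and the volume convergence theorem of Cheeger and Colding to keep the flow from collapsing.

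We prove the following three theorems without any of these tools.

\begin{theo}\label{flow}
Given $v_0,d_0>0$ there are $S,K,v_*>0$ with the following property. Let $(M,g_0)$ be a closed manifold of dimension two or three with
\begin{equation}\label{hyp}
\Ric(g_0)\ge-\ka,\qquad \vol(M,g_0)\ge v_0,\qquad \diam(M,g_0)\le d_0,
\end{equation}
where $0<\ka\le1$. Then the Ricci flow $g(t)$ of $g_0$ exists on $[0,S]$, and for $0<t\le S$
\[
|\Rm|\le \frac Kt,\qquad \Ric\ge-K\ka,\qquad \vol(M,g(t))\ge v_*,\qquad |d_{g(t)}-d_{g_0}|\le K\sqrt t .
\]
If in addition $\sec(g_0)\ge-\ka$, then $\sec(g(t))\ge-K\ka$.
\end{theo}

\begin{theo}\label{limit}
Let $(M_i,g_i)$ be closed manifolds of dimension two or three which satisfy \eqref{hyp} with $\ka=\ka_i\to0$. A subsequence of their Ricci flows converges smoothly, for $t\in(0,S)$, to a Ricci flow $g(t)$ on a closed manifold $M$, which is diffeomorphic to $M_i$ for large $i$ in the subsequence. The limit has $|\Rm|\le K/t$ and $\Ric\ge0$, and it has $\sec\ge0$ if $\sec(g_i)\ge-\ka_i$. As $t\to0$, the distances $d_{g(t)}$ converge uniformly to a metric $d_\infty$ which induces the topology of $M$, and $(M,d_\infty)$ is the Gromov--Hausdorff limit of the subsequence $(M_i,d_{g_i})$.
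\end{theo}

\begin{theo}\label{class}
Given $v_0,d_0>0$ there is $\ka>0$ such that every closed three manifold satisfying \eqref{hyp} is diffeomorphic to one of the manifolds in Theorem A.
\end{theo}

These contain Theorems 6.1, 6.2 and 1.7 of \cite{Si09}, in the numbering of the first arXiv version. The statements are Simon's, and the range $\ka\le1$ is covered by \cite{Si12}. Our contribution is the proof.

Here is the idea. Let $\Om$ have least boundary area for its volume, and let $H$ be the mean curvature of its boundary. The flow reduces the area, which harms the isoperimetric ratio. It also reduces the volume, at the rate $\int_\Om R$, which helps. Take for $\Om$ a ball about the vertex of the cone over a round sphere of area $4\pi\al<4\pi$. The area falls at the rate $8\pi(1-\al)$, but the least area needed to enclose the volume falls at the rate $H\int_\Om R=16\pi(1-\al)$. So the gain is twice the loss. We compare the isoperimetric profile with a barrier which looks, on each scale, like the profile of a cone. A region at which the two touch is then close enough to a cone for most of this gain to survive.

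The closest earlier work is that of Andrews and Bryan \cite{AB}, who bound the curvature of the Ricci flow on $S^2$ by a barrier for the isoperimetric profile. Their method refines an estimate of Hamilton \cite{Ha95b}, who also evolved least areas in dimension three in order to control collapsing \cite[\S23]{Ha95}. The variational part of our Lemma \ref{touch} follows these papers. On a surface, $\int_\Om R$ is computed by Gauss--Bonnet. In dimension three a substitute is needed, and this is Lemma \ref{static}. Its proof draws on several known devices: the torsion function as used by Weinberger \cite{We} and Ros \cite{Ro}; approximate radial functions as in \cite{CC}; Bochner's formula combined with Gauss--Bonnet on level sets \cite{St,MW}; and the alternative between spheres and surfaces of higher genus in \cite{HK,BMOP}. To our knowledge Lemma \ref{static}, and the resulting proof of the curvature bound, are new.

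Section 2 contains Lemma \ref{static}, which does not involve the flow. Section 3 applies it to the isoperimetric profile. Section 4 bounds the Ricci curvature from below, and Section 5 makes two remarks on the volume of balls. The theorems are proved in Section 6. Apart from Theorem A and textbook material, everything we quote is stated in Appendix A as (A1)--(A7). The deepest new input there is the classical regularity of isoperimetric regions. Notation is collected in Appendix B.

\section{Bounding the total scalar curvature of a region from below}

A ball about the vertex of a cone, with boundary area $A$, volume $V$ and boundary mean curvature $H$, has $A=\frac32HV$. In the example above, $H\int_\Om R=16\pi-H^2A$. We show that an approximate form of the first identity forces a lower bound of the second kind. Throughout, $C$ denotes universal constants, and $O(x)$ is a quantity of absolute value at most $Cx$.

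\begin{lemm}\label{static}
Let $0<\ep\le\frac1{100}$. Let $\Om$ be a compact connected Riemannian three manifold of volume $V$, whose boundary $\Si$ has area $A>0$ and constant mean curvature $H>0$. Assume
\[
\Ric\ge-\ep H^2,\qquad A\le(\tfrac32+\ep)HV,\qquad H^2A\le16\pi .
\]
Then
\[
H\int_\Om R\ \ge\ \tfrac34\,(16\pi-H^2A)-C\ep^{1/4}.
\]
\end{lemm}

\begin{proof}
The statement is scale invariant. Put $\ka=9\ep$ and scale so that $H=2+\ka$. Then $\Ric\ge-\ka$, $A\le(3+C\ka)V$ and $A\le4\pi$.

\medskip\noindent\emph{Step 1: a radial function.}
Solve $\Delta u=3$ in $\Om$ with $u=\frac12$ on $\Si$, and put $p=|\nabla u|$. We compare $u$ with $\rho=1-d(\cdot,\Si)$. Along an inward normal geodesic, up to its cut point, $y=\Delta\rho$ satisfies $y'\ge y^2/2-\ka$ and $y(0)=2+\ka$. The function $2/\rho+\ka\rho$ has the same initial value and satisfies the opposite inequality. Hence $\rho\ge0$ and $\Delta(\rho^2/2)\ge3$; as usual in Laplacian comparison, this holds weakly across the cut locus. By the maximum principle and Hopf's lemma, $0\le\rho^2/2\le u\le\frac12$ in $\Om$, and $0<p\le1$ on $\Si$. Since $\int_\Si p=3V$, we get $3V\le A$ and
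\begin{equation}\label{bdry}
\int_\Si(1-p)=A-3V\le C\ka A,\qquad \pa_\nu p=3-Hp\le3-2p\quad\text{on }\Si .
\end{equation}

Let $Z=\nabla^2u-g$, which is trace free. Bochner's formula gives
\begin{equation}\label{boch}
\tfrac12\Delta(p^2-2u)\ge|Z|^2-\ka p^2 .
\end{equation}
As $\frac12\Delta u^2\ge p^2$, the function $p^2-2u+\ka u^2$ is subharmonic, so it is at most $\ka/4$. Therefore
\[
b=\sqrt{2u+\ka}\in(0,2)\qquad\text{satisfies}\qquad q:=|\nabla b|=\frac pb\le1,\qquad \Delta b=\frac{3-q^2}{b}.
\]
Integrate \eqref{boch} using \eqref{bdry}, and integrate $\Delta\log b=(3-2q^2)b^{-2}\ge b^{-2}$. This gives
\begin{equation}\label{L2}
\int_\Om|Z|^2\le C\ka A,\qquad \int_\Om b^{-2}\le A .
\end{equation}

\medskip\noindent\emph{Step 2: its level sets are almost round.}
The set $\{p=0\}$ is null, because $\nabla^2u$ vanishes almost everywhere on it while $\Delta u=3$. Elsewhere let $N=\nabla u/p$, let $\gamma$ and $h$ be the first and second fundamental forms of the level sets of $u$, and put
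\[
E=|h-b^{-1}\gamma|^2+\big(\Ric(N,N)+\ka\big).
\]
Both summands are non-negative. We have $p\tr h=2-Z(N,N)$ and, by Bochner's formula,
\[
p\,\Delta p=|\nabla^2u|^2-|\nabla p|^2+p^2\Ric(N,N)\ge p^2\big(|h|^2+\Ric(N,N)\big).
\]
Hence $pE\le\Delta p-b^{-1}\big(4-2q-2Z(N,N)\big)+\ka p$. Since $4-2q=(3-q^2)+(1-q)^2$, it follows that
\begin{equation}\label{point}
pE+\frac{(1-q)^2}{b}\le\Delta(p-b)+\frac{2|Z|}{b}+\ka p .
\end{equation}
On $\{p>0\}$ we have $\Delta p\ge-\ka p$ and $\Delta\sqrt{p^2+\tau}\ge p\Delta p/\sqrt{p^2+\tau}$ for $\tau>0$. Letting $\tau\to0$, Fatou's lemma gives $\int_{\{p>0\}}\Delta p\le\int_\Si\pa_\nu p$. Also $\pa_\nu(p-b)\le3(1-p)+\ka$ on $\Si$. So we may integrate \eqref{point}, and \eqref{bdry}, \eqref{L2} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{small}
\int_\Om pE\le C\ka^{1/2}A,\qquad \int_\Om(1-q)\le C\ka^{1/4}A .
\end{equation}

\medskip\noindent\emph{Step 3: Gauss--Bonnet.}
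Let $s\in[\frac14,1]$ be a regular value of $b$, and let $\Si_s=\{b=s\}$. This surface bounds the compact three manifold $\{b\le s\}$, so $\chi(\Si_s)=2\chi(\{b\le s\})$ is \emph{even}. Integrating $\operatorname{div}(b^{-2}\nabla b)=3b^{-3}(1-q^2)$ over $\{b>s\}$, and using \eqref{bdry} and \eqref{small}, we find
\[
s^{-2}\int_{\Si_s}q=A+O(\ka^{1/4}A).
\]
By the Gauss equation, on $\Si_s$,
\[
R=2K_{\Si_s}+2\Ric(N,N)-2\det h=2K_{\Si_s}-2s^{-2}+O(E+\sqrt E+\ka).
\]
Integrate this over $\Si_s$ and then in $s$, using the coarea formula, \eqref{small}, and $q\le4p$ on $\{b\ge\frac14\}$. The result is
\begin{equation}\label{GB}
\int_{\Si_s}(R+3\ka)=4\pi\chi(\Si_s)-2A+e(s),\qquad \int_{1/4}^1|e(s)|\,ds\le C\ka^{1/4}A .
\end{equation}
The integrand $R+3\ka$ is non-negative. So if $|e(s)|<2A$, then $\chi(\Si_s)$ is positive, and hence at least $2$. Recalling that $A\le4\pi$, we get
\[
\int_{\Si_s}(R+3\ka)\ge8\pi-2A-\frac{4\pi}{A}|e(s)| .
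\]
This also holds if $|e(s)|\ge2A$, since the right side is then negative. As $q\le1$, the coarea formula and \eqref{GB} give
\[
\int_\Om(R+3\ka)\ge\int_{1/4}^1\int_{\Si_s}(R+3\ka)\,ds\ge\tfrac34(8\pi-2A)-C\ka^{1/4}.
\]
Since $V\le A\le4\pi$ and $2\le H\le3$, the lemma follows.
\end{proof}

The parity of $\chi(\Si_s)$ is essential: the lemma fails for a ball about the origin in the flat orbifold $\R^3/\{\pm1\}$.

\section{An application of Lemma \ref{static}: the isoperimetric ratio improves}

For a closed three manifold and $0<v<\vol(M)$, let $I(v)$ be the least perimeter of a set of volume $v$, and let
\[
J(v)=\frac{I(v)^3}{36\pi v^2}.
\]
This ratio is normalised to equal $1$ in $\R^3$. Along a flow we write $I(v,t)$ and $J(v,t)$. Let $D=v\,\pa/\pa v$. The first lemma says that $J$ can touch a slowly varying barrier only if the barrier is rising at a definite rate.

\begin{lemm}\label{touch}
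For each $\de\in(0,\frac14]$ there is $\ep=\ep(\de)\in(0,\frac1{100}]$ with the following property. Let $g(t)$ be a Ricci flow on a closed three manifold with $\Ric\ge-\Lambda$. Let $\al>0$ be a smooth function of $(v,t)$ such that $J\ge\al$ near $(\bar v,\bar t)$ for $t\le\bar t$, with equality at $(\bar v,\bar t)$, where $\bar t>0$. Assume that at this point
\begin{equation}\label{slow}
\al\le1-\de,\qquad |D\log\al|\le\ep,\qquad |D^2\log\al|\le\ep,\qquad \Lambda\le\ep(\al/v)^{2/3}.
\end{equation}
Then $\Phi=(36\pi\al v^2)^{1/3}$ satisfies $\Phi_t\ge\de$ at $(\bar v,\bar t)$.
\end{lemm}

\begin{proof}
By (A1) there is a region $\Om$ of volume $\bar v$ at time $\bar t$, whose smooth boundary $\Si$ has area $A=\Phi$ and constant mean curvature $H$. Let $h$ be the second fundamental form of $\Si$. The quantity
\[
F=|\pa\Om'|_{g(t)}-\Phi\big(|\Om'|_{g(t)},t\big)
\]
is non-negative for $\Om'$ near $\Om$ and $t\le\bar t$ near $\bar t$, and it vanishes at $(\Om,\bar t)$.

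First move $\Si$ along its normal geodesics with a locally constant speed $f$. The first and second variations of $F$ give
\begin{equation}\label{var}
H=\Phi_v,\qquad \int_\Si\big(|h|^2+\Ric(\nu,\nu)\big)f^2\le-\Phi_{vv}\Big(\int_\Si f\Big)^2 .
\end{equation}
Since $D\log\Phi=\frac23+\frac13D\log\al$, the assumptions \eqref{slow} imply $H\ge(\al/\bar v)^{1/3}$ and
\begin{equation}\label{cone}
\Lambda\le\ep H^2,\quad A\le(\tfrac32+\ep)H\bar v,\quad H^2A=16\pi\al+O(\ep),\quad A^2\Phi_{vv}=-8\pi\al+O(\ep).
\end{equation}
In particular $|h|^2+\Ric(\nu,\nu)\ge H^2/2-\Lambda>0$. So \eqref{var} excludes $f\ne0$ with $\int_\Si f=0$. Thus $\Si$, and with it $\Om$, is connected, and $\chi(\Si)\le2$. The Gauss equation, and \eqref{var} with $f=1$, now give
\begin{align*}
\int_\Si\big(R-\Ric(\nu,\nu)\big)&=\int_\Si\big(2K_\Si+|h|^2+\Ric(\nu,\nu)-H^2\big)\\
&\le8\pi-A^2\Phi_{vv}-H^2A=8\pi(1-\al)+O(\ep).
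\end{align*}

Next fix $\Om$ and vary $t$. The area of $\Si$ has derivative $-\int_\Si(R-\Ric(\nu,\nu))$, and the volume of $\Om$ has derivative $-\int_\Om R$. So $\pa_tF\le0$ reads
\[
\Phi_t\ge H\int_\Om R-\int_\Si\big(R-\Ric(\nu,\nu)\big).
\]
If $\ep$ is small in terms of $\de$, then \eqref{cone} gives $H^2A\le16\pi$, and Lemma \ref{static} applies. Hence
\[
\Phi_t\ge12\pi(1-\al)-8\pi(1-\al)-C\ep^{1/4}\ge4\pi\de-C\ep^{1/4}\ge\de. \qedhere
\]
\end{proof}

We now choose the barrier. It will be important that $\eta$ below depends only on $\de$ and on the initial ratio, and not on $\Lambda$ or $\beta$.

\begin{prop}\label{improve}
Given $\de,\theta\in(0,\frac14]$ there is $\eta>0$, and given also $\Lambda,\beta,v_1>0$ there is $v_2\in(0,v_1]$, with the following property. Let $g(t)$, $t\in[0,T]$, be a Ricci flow on a closed three manifold with $\Ric\ge-\Lambda$ and $\vol>v_1$. Assume that
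\[
J(v,0)\ge2\theta\quad\text{and}\quad J(v,t)\ge\beta\qquad\text{for all }v\le v_1,\ t\in[0,T].
\]
Then for all $t\in[0,T]$,
\[
J(v,t)\ge\theta\quad\text{if }v\le v_2,\qquad\quad J(v,t)\ge1-\de\quad\text{if }v\le\min\{v_2,(\eta t)^{3/2}\}.
\]
\end{prop}

\begin{proof}
Let $\ep=\ep(\de)$. We may assume $\beta\le1$, and we decrease $v_1$ so that $\Lambda\le\ep(\theta\beta/(2v_1))^{2/3}$. Choose smooth non-increasing functions $\sigma_1,\sigma_2$ on $(0,\infty)$ with
\[
\begin{aligned}
\sigma_1&=1-\de\ \text{ on }(0,1],&\qquad \sigma_1&=\theta\ \text{ on }[X_1,\infty),\\
\sigma_2&=1\ \text{ on }(0,1],&\qquad \sigma_2&=\beta/2\ \text{ on }[X_2,\infty),
\end{aligned}
\]
and with $|D\log\sigma_j|,|D^2\log\sigma_j|\le\ep/2$. This is possible for large $X_1=X_1(\de,\theta)$ and $X_2=X_2(\de,\beta)$, by stretching a fixed cut-off function in the variable $\log v$. Put
\[
\eta=\frac{\de}{3X_1^{2/3}},\qquad v_2=\frac{v_1}{X_2},\qquad \al(v,t)=\sigma_1\Big(\frac{v}{(\eta t)^{3/2}}\Big)\,\sigma_2\Big(\frac v{v_2}\Big),
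\]
where the first factor is $\theta$ at $t=0$. Then $\al$ is smooth on $(0,v_1]\times[0,T]$ and satisfies \eqref{slow} there. Moreover $\Phi_t$ vanishes unless $v\le X_1(\eta t)^{3/2}$. In that range $\Phi\le5X_1^{2/3}\eta t$ and $|\pa_t\log\al|\le1/t$, so
\[
\Phi_t=\tfrac13\Phi\,\pa_t\log\al\le2X_1^{2/3}\eta<\de .
\]

We have $J>\al$ at $t=0$ and at $v=v_1$ by assumption, and for all sufficiently small $v$, uniformly in $t$, by (A2). Since $J$ is continuous, a failure of $J>\al$ would produce a first touching point, with $\bar t>0$ and $0<\bar v<v_1$. Lemma \ref{touch} rules this out. So $J>\al$ throughout, which gives both conclusions.
\end{proof}

\section{Lower bounds for the Ricci curvature of the evolving metric}

The estimate of this section is a variant of \cite[Lemma 4.2]{Si09}, from which we take the weight $1+tR$. We give a shorter proof, which treats Ricci and sectional curvature together.

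\begin{lemm}\label{pinch}
Let $g(t)$ be a Ricci flow on a closed three manifold. Let $m$ denote either the least eigenvalue of $\Ric$ or twice the least sectional curvature. If $m\ge-\ka$ at $t=0$, where $\ka>0$, then
\[
m\ge-\ell(t)(1+tR),\qquad \ell(t)=\frac{2\ka}{1-6\ka t},
\]
for $t<1/(6\ka)$. In particular $m\ge-4\ka(1+K_0)$ wherever $t\le1/(12\ka)$ and $tR\le K_0$.
\end{lemm}

\begin{proof}
Let $\la_1\le\la_2\le\la_3$ be the eigenvalues of the curvature operator, normalised so that $R=\la_1+\la_2+\la_3$. Then $m$ is $\frac12(\la_1+\la_2)$ or $\la_1$. In either case $\la_1+\la_2\ge2m$ and $R\ge3m$. The reaction term for $\la_1$ is $\la_1^2+\la_2\la_3$, and cyclically \cite{Ha86}. As $m$ is a concave function of the curvature, we obtain
\[
(\pa_t-\Delta)R\ge\la_3R,\qquad (\pa_t-\Delta)m\ge\la_3m\quad\text{where }m<0,
\]
the latter in the barrier sense. For $m=\la_1$ we used $\la_1^2+\la_2\la_3\ge\la_1\la_3$, which holds for either sign of $\la_3$.

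The function $L=m+\ell(1+tR)$ is positive at $t=0$. Suppose it has a first zero. There $m<0$, since $m\ge0$ would give $R\ge0$ and $L>0$. Using $\ell'=3\ell^2$ and $L=0$, we find at that point
\begin{align*}
0\ge(\pa_t-\Delta)L&\ge\la_3(m+\ell tR)+\ell R+3\ell^2(1+tR)\\
&=\ell(\la_1+\la_2-3m)\ge-\ell m>0,
\end{align*}
a contradiction.
\end{proof}

\section{Bounding the volume of balls from below and from above}

Write $\omega=4\pi/3$. A good isoperimetric ratio makes balls large, while a point of large scalar curvature is the centre of a ball with a definite volume deficit.

\begin{lemm}\label{below}
Let $M$ be a closed three manifold with $J\ge\al$ on $(0,w]$, where $\al\in(0,1]$ is a constant. Then $|B(x,r)|\ge\al\omega r^3$ whenever $\omega r^3\le w$.
\end{lemm}

\begin{proof}
We may assume $|B(x,r)|\le w$. Then $V(s)=|B(x,s)|$ satisfies $V'\ge(36\pi\al)^{1/3}V^{2/3}$ for almost every $s\in(0,r)$. Integrate.
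\end{proof}

\begin{lemm}\label{above}
There are universal constants $\de\in(0,\frac14]$ and $r_0\in(0,1]$ with the following property. Let $Q>0$, and let $g(t)$, $t\in[\bar t-1/Q,\bar t\,]$, be a Ricci flow on a closed three manifold with $\Ric\ge-Q$, $R\le2Q$ and $R(x,\bar t)=Q$. Then at time $\bar t$
\[
|B(x,r)|<(1-\de)\omega r^3\qquad\text{for }r=r_0Q^{-1/2}.
\]
\end{lemm}

\begin{proof}
Scale so that $Q=1$. The eigenvalues of $\Ric$ lie in $[-1,4]$, so $|\Rm|\le C$, as the dimension is three. By (A5), $|\nabla\Rm|\le C$ at time $\bar t$. The Jacobi equation then shows that the volume element of $\exp_x$ in a unit direction $\xi$ is $s^2\big(1-\frac16\Ric(\xi,\xi)s^2+O(s^3)\big)$ for $s\le1$. Whether or not $\exp_x$ is injective, it follows that
\[
|B(x,r)|\le\omega r^3\Big(1-\frac{r^2}{30}+Cr^3\Big)\qquad\text{for }r\le1 .
\]
Choose $r_0$ with $Cr_0<\frac1{60}$, and put $\de=r_0^2/60$.
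\end{proof}

\section{Ricci flow of non-collapsed closed three manifolds}

\begin{proof}[Proof of Theorem \ref{flow}]
The case of a surface follows by taking the product with a circle of length one. So let $M$ have dimension three.

\medskip\noindent\emph{Constants.} We fix them in the following order. Each depends only on $v_0$ and $d_0$.
\begin{itemize}
\item Take $\de$ and $r_0$ from Lemma \ref{above}. By (A3) there is $\theta\in(0,\frac14]$ with $J(v,0)\ge2\theta$ for $v\le v_0/2$. Take $\eta=\eta(\de,\theta)$ from Proposition \ref{improve}.
\item Put $K_0=\max\{5,3/\eta\}$, $\ \Lambda=4(1+K_0)$, $\ v_*=\theta v_0/100$ and $v_1=v_*/2$.
\item Take $\beta=\beta(\Lambda,3d_0,v_*)$ from (A3), and then $v_2$ from Proposition \ref{improve}. Choose $r_1\in(0,\frac13]$ with $\omega r_1^3\le v_2$.
\item Choose $S\le1/\Lambda$ with $(\eta S)^{3/2}\le v_2$ and $C_1\sqrt{K_0S}\le r_1$, where $C_1$ is the universal constant in \eqref{dist} below.
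\end{itemize}

Let $g(t)$, $t\in[0,T_{\max})$, be the maximal solution. Suppose that $T\le S$, $T<T_{\max}$, and
\begin{equation}\label{boot}
tR\le K_0,\qquad \vol(M,g(t))\ge v_*\qquad\text{on }[0,T].
\end{equation}
This is true for small $T$. We show that both inequalities are then strict.

\medskip\noindent\emph{Consequences of \eqref{boot}.}
Since $S\le\frac1{24}$, Lemma \ref{pinch} gives $\Ric\ge-\Lambda\ka\ge-\Lambda$ on $[0,T]$. It also gives $\sec\ge-\Lambda\ka$ if $\sec(g_0)\ge-\ka$. As $\Lambda t\le1$, we get $\Ric\le R+2\Lambda\le(K_0+2)/t$, and so $|\Rm|\le CK_0/t$. By (A6) and the lower Ricci bound,
\begin{equation}\label{dist}
d_{g_0}-C_1\sqrt{K_0t}\ \le\ d_{g(t)}\ \le\ e^{\Lambda t}d_{g_0}.
\end{equation}
In particular the diameter is at most $3d_0$, so $J(v,t)\ge\beta$ for $v\le v_1$. Thus Proposition \ref{improve} applies on $[0,T]$.

\medskip\noindent\emph{The volume.}
Fix $t\in[0,T]$, and take a maximal family of disjoint $g(t)$-balls of radius $r_1$, say $k$ of them. By Proposition \ref{improve} and Lemma \ref{below}, each has volume at least $\theta\omega r_1^3$. The concentric $g(t)$-balls of radius $2r_1$ cover $M$. By \eqref{dist}, so do the concentric $g_0$-balls of radius $3r_1\le1$. By Bishop's inequality, each of the latter has $g_0$-volume at most $2\omega(3r_1)^3$. Hence $v_0\le54k\omega r_1^3$, and
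\[
\vol(M,g(t))\ge k\theta\omega r_1^3\ge\theta v_0/54>v_* .
\]

\medskip\noindent\emph{The curvature.}
Suppose that $\bar tR(x,\bar t)=K_0$ for some $\bar t\le T$. Put $Q=K_0/\bar t$ and $r=r_0Q^{-1/2}$. The interval $[\bar t-1/Q,\bar t\,]$ lies in $[\bar t/2,\bar t\,]$, where $R\le2Q$ and $\Ric\ge-\Lambda\ge-Q$. So Lemma \ref{above} gives $|B(x,r)|<(1-\de)\omega r^3$ at time $\bar t$. On the other hand,
\[
\omega r^3\le\omega(\eta\bar t/3)^{3/2}\le(\eta\bar t)^{3/2}\le v_2 .
\]
So Proposition \ref{improve} and Lemma \ref{below} give $|B(x,r)|\ge(1-\de)\omega r^3$, a contradiction.

\medskip
By continuity, \eqref{boot} holds on all of $[0,S]\cap[0,T_{\max})$. There $|\Rm|\le CK_0/t$, so $T_{\max}>S$ by (A4). The asserted estimates were obtained above, with a suitable $K=K(v_0,d_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
By Theorem \ref{flow} and (A7), a subsequence of the flows $g_i(t)$ converges on $(0,S)$ to a flow $g(t)$ on a closed manifold $M$, diffeomorphic to $M_i$ for large $i$. The curvature bounds of Theorem \ref{flow} pass to the limit, and $K\ka_i\to0$. So $g(t)$ satisfies the stated curvature bounds.

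The distance estimate gives $|d_{g(t)}-d_{g(s)}|\le K(\sqrt t+\sqrt s)$. Hence $d_{g(t)}$ converges uniformly as $t\to0$ to a continuous pseudometric $d_\infty$, with $|d_{g(t)}-d_\infty|\le K\sqrt t$. Since $\Ric\ge0$, we have $d_\infty\ge d_{g(t)}$. So $d_\infty$ is a metric, and it induces the topology of $M$. Finally, compare $(M_i,d_{g_i})$ with $(M,d_\infty)$ through the time $t$ slices of the flows:
\[
\limsup_{i\to\infty}\,d_{GH}\big((M_i,d_{g_i}),(M,d_\infty)\big)\le2K\sqrt t .
\]
Let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Otherwise there are counterexamples $(M_i,g_i)$ with $\ka_i\to0$. By Theorem \ref{limit}, some $M_i$ carries a metric with $\Ric\ge0$. This contradicts Theorem A.
\end{proof}

Normalising the volume to be one gives the scale invariant form of Theorem \ref{class}. For each $d_0$ there is $\ka>0$ such that its conclusion holds whenever $\diam^3\le d_0^3\vol$ and $\vol^{2/3}\Ric\ge-\ka$.

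\appendix

\section{Results quoted from the literature}

All manifolds here are closed, and in (A1)--(A3) they have dimension three.

\begin{itemize}
\item[(A1)] For $0<v<\vol(M)$, the infimum $I(v)$ is attained by a region whose boundary is a smooth embedded surface of constant mean curvature; see \cite{Mo}. The function $I$ is continuous in $v$, and jointly continuous in $(v,t)$ for a smooth family of metrics. (Lower semicontinuity follows from compactness for sets of bounded perimeter, and upper semicontinuity from moving the boundary of a minimiser.)

\item[(A2)] $\liminf_{v\to0}J(v)\ge1$ \cite{BM}. This is uniform over a compact smooth family of metrics, since nearby metrics are bi-Lipschitz with constant close to one.

\item[(A3)] For $\Lambda,d,w>0$ there is $\beta(\Lambda,d,w)>0$ such that $\Ric\ge-\Lambda$, $\diam\le d$ and $\vol\ge w$ imply $J(v)\ge\beta$ for all $v\le w/2$ \cite{Cr}.

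\item[(A4)] Every metric has a unique maximal Ricci flow, defined on an interval $[0,T_{\max})$. If $T_{\max}<\infty$, the curvature is unbounded as $t\to T_{\max}$ \cite{Ha82}.

\item[(A5)] If a Ricci flow on $[-1,0]$ has $|\Rm|\le C_0$, then $|\nabla\Rm|\le C(n,C_0)$ at time $0$ \cite{Sh}.

\item[(A6)] If $\Ric\le Q$ at some time of a Ricci flow, with $Q>0$, then at that time $\frac{d}{dt}d_{g(t)}(x,y)\ge-C(n)\sqrt Q$ for all $x,y$, in the sense of forward difference quotients. This follows from the second variation of length; see \cite[\S17]{Ha95} and \cite[Lemma 8.3(b)]{Pe}.

\item[(A7)] Consider $n$-dimensional Ricci flows $(M_i,g_i(t))$, $t\in(0,S)$. Suppose that their curvatures are uniformly bounded on each compact subinterval, and that at one fixed time their diameters are uniformly bounded above and their volumes are uniformly bounded away from zero. Then a subsequence converges smoothly, after pulling back by diffeomorphisms $M\to M_i$, to a Ricci flow on a closed manifold $M$. This is Hamilton's compactness theorem \cite{Ha95a}, with the injectivity radius bound of \cite{CGT}. It is used only for Theorem \ref{limit}.
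\end{itemize}

\section{Notation}

Manifolds are connected. A Ricci flow is a smooth solution of $\pa_tg=-2\Ric$. The curvature tensor, sectional curvature and scalar curvature are $\Rm$, $\sec$ and $R$, and $\Ric\ge-\ka$ means $\Ric\ge-\ka g$. The distance function of $g$ is $d_g$, and $d_{GH}$ is the Gromov--Hausdorff distance. We write $|\cdot|$ for the volume of a region and for the area of a surface. The Gauss curvature and Euler characteristic of a surface $\Si$ are $K_\Si$ and $\chi(\Si)$. The outward unit normal of a region is $\nu$. Mean curvature is the trace of the second fundamental form, so the unit sphere in $\R^3$ has $H=2$.

\end{document}
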